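# Exact non-Markovianity benchmarks for a photosynthetic dimer: growth and extinction with temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate master equations for light-harvesting complexes can be tested by the entanglement revivals they predict between the system and an ancilla. Numerical tests of this kind have favored the time-local equation and suggested that heating the bath strengthens memory effects. How far do these conclusions extend? Here, we answer this analytically for the quantum spin-boson dimer with a Drude-Lorentz bath. For an unbiased dimer in a slow bath, we obtain the exact limiting non-Markovianity to all orders in the coupling. Both second-order master equations overestimate it, by a factor that approaches two. For any bias, we then prove that above a finite temperature the exact entanglement never revives, so the measure is exactly zero. In the same regime, the time-convolution prediction diverges.

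## I. INTRODUCTION

Energy transfer in pigment-protein complexes takes place in environments that relax no faster than the excitation moves. The hierarchy equations of motion (HEOM) [1] describe this regime accurately but are costly. The second-order time-convolution (TC2) and time-local (TL2) quantum master equations (QMEs) are therefore widely used, and one would like to know how much of the bath memory they retain.

Chen *et al.* [2] addressed this with the entanglement measure of non-Markovianity of Rivas, Huelga, and Plenio [3]. In simulations of a dimer, they found that TL2 follows the HEOM closely, that TC2 exaggerates the memory, and that the measure can grow with temperature and coupling.

Other studies give a mixed picture [4]. The trace-distance measure has been computed for photosynthetic models, where it peaks at intermediate coupling [5]. It has also been studied for the spin-boson model within TL2 [6] and at zero temperature [7], and recently for an adapted Caldeira-Leggett model [8]. For slow classical noise, revivals have been simulated [9], the coherence envelope is known analytically [10–12], and the second cumulant is known to miss that envelope [13]. Thermal sudden death of entanglement is established for Markovian equations [14]. To our knowledge, no earlier work determines the entanglement measure analytically for the exact finite-temperature dimer, or decides whether its growth persists.

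We obtain two results. The first is a formula for the measure in a slow bath, which gives its growth with temperature and the error of each QME. The known envelope is not enough for this, because it is monotonic. The whole measure comes from oscillations of vanishing amplitude and diverging number. The second result is that the growth ends: at high temperature the exact measure vanishes on the entire time axis. Both derivations retain the imaginary part of the bath correlation function and all Matsubara terms.

## II. THE SPIN-BOSON MODEL

### A. The model

We use the Hamiltonian of Ref. [2],

$$H=H_{\rm sys}+\sigma_z\otimes X+H_{\rm env},\qquad H_{\rm sys}=\frac{\omega_0}{2}\sigma_z+J\sigma_x,\qquad J>0. \tag{1}$$

The harmonic bath starts in its thermal state, uncorrelated with the system. The operator $X$ is linear in the bath coordinates and has the correlation function

$$G(t)=\frac{2\lambda\gamma}{\pi}\int_0^\infty\frac{\omega\,d\omega}{\omega^2+\gamma^2}\left[\coth\frac{\omega}{2T}\cos\omega t-i\sin\omega t\right]. \tag{2}$$

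We set $\hbar=k_B=\gamma=1$, displaying $\gamma$ only where useful, and write

$$W=2J,\qquad \Delta^2=8\lambda T,\qquad \kappa=4\lambda/\Delta,\qquad \mathcal D=t\,\partial_t .$$

With $\nu_n=2\pi nT$, the Matsubara expansion reads

$$\begin{aligned}4G(t)&=(\Delta^2-4i\lambda)e^{-t}+G_q(t),\\ G_q(t)&=4\lambda\Big(\cot\frac1{2T}-2T\Big)e^{-t}+\sum_{n\ge1}\frac{16\lambda T\nu_n}{\nu_n^2-1}e^{-\nu_nt}.\end{aligned} \tag{3}$$

Throughout, $T\ge1$ and $\lambda$ is bounded. The first coefficient in $G_q$ is then $O(1/T)$, and the $n$th Matsubara coefficient is positive and $O(1/n)$. Consequently,

$$\vartheta\equiv\int_0^\infty|G_q|\,dt=O(1/T),\qquad |\mathcal DG_q|+|\mathcal D^2G_q|=O(1),\qquad G_q\ge-O(1/T). \tag{4}$$

In addition, $G_q(t)=O(1)$ for $t\ge1/T$.

### B. Second-order equations (TC2 and TL2)

Write $\rho=(r_0+\mathbf r\cdot\boldsymbol\sigma)/2$, and let $e_0,e_x,e_y,e_z$ be the corresponding unit vectors. Define

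$$A=-i[H_{\rm sys},\cdot\,],\qquad B=-\tfrac i2[\sigma_z,\cdot\,],\qquad Y=\tfrac12\{\sigma_z,\cdot\,\}.$$

Thus $B$ generates rotations about $z$, while $Y$ exchanges $r_0$ and $r_z$ and annihilates the other components. The TC2 equation is

$$\dot\rho(t)=A\rho(t)+4\int_0^t Be^{Au}\left[{\rm Re}\,G(u)\,B+{\rm Im}\,G(u)\,Y\right]\rho(t-u)\,du . \tag{5}$$

TL2 follows on replacing $\rho(t-u)$ by $e^{-Au}\rho(t)$.

### C. Exact dynamics

We use two standard representations of the exact channel $\mathcal E_t$. The first is the sum over forward and backward spin paths $\sigma(u),\sigma'(u)$, with $0\le u\le1$ [15]. There are at most $2^n$ sequences of $n$ flips. Each contributes $(Jt)^n$, a constant phase, and the integral of $e^{-\Phi}$ over the ordered flip times, where

$$\Phi=i\omega_0t\int_0^1\xi+4t^2\iint_{u'<u}\xi(u)\Big[{\rm Re}\,G(tu-tu')\,\xi(u')+i\,{\rm Im}\,G(tu-tu')\,\zeta(u')\Big]. \tag{6}$$

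Here $\xi=(\sigma-\sigma')/2$ and $\zeta=(\sigma+\sigma')/2$.

The second representation treats the first term of Eq. (3) by the HEOM, or equivalently the Zusman equation [1,16]. Let the four components of $\rho$ be square-integrable functions of a standard Gaussian variable $x$, and denote the Gaussian mean by $\langle\cdot\rangle$. Put $a=\partial_x$, $a^\dagger=x-\partial_x$, $N=a^\dagger a$, and

$$U(t)=e^{tL},\qquad L=A-N+\Delta xB-\kappa Ya^\dagger . \tag{7}$$

Since ${\rm Re}\langle f,Lf\rangle\le-\|af\|^2+\kappa\|af\|\|f\|$, we have $\|U(t)\|\le e^{\kappa^2t/4}$.

Without $G_q$, the evolved state is $\langle U(t)\rho(0)\rangle$. Expanding Eq. (6) in $G_q$ inserts pairs of vertices $B$ into this propagator, each pair joined by a line of weight $G_q$.

Suppose that $\|U(t)\|\le K$ and $\|U(t)B\|\le Ke^{-\alpha t}$ on the interval considered, with $\alpha\ge0$. If the earliest vertex is at time $t-u$, its line integrates to at most $\vartheta$. The other $n-1$ lines give at most $(\vartheta u)^{n-1}/(n-1)!$. Hence

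$$\|\text{all terms containing }G_q\|\le K^3\vartheta\int_0^te^{-(\alpha-K^2\vartheta)u}\,du . \tag{8}$$

This is a damped version of the estimate in Ref. [17].

## III. BENCHMARK OF THE APPROXIMATE QMEs

### A. Entanglement and non-Markovianity

Let $\varrho_t$ be the Choi state, obtained by applying $\mathcal E_t$ to half of a maximally entangled pair, and let $C(t)$ be its concurrence [18]. The measure used in Refs. [2,3] is

$$\mathcal{NM}[\tau_1,\tau_2]=2\int_{\tau_1}^{\tau_2}[\dot C]_+\,dt,\qquad [y]_+=\max(y,0). \tag{9}$$

We need the variational formula of Verstraete *et al.* [19], in the form given in Ref. [20]:

$$C=\Big[-\tfrac12\inf_{\det\Xi=1}\langle\Xi|R|\Xi\rangle\Big]_+ . \tag{10}$$

Here $R$ is twice the partial transpose of $\varrho_t$, and $|\Xi\rangle=\sum_{ij}\Xi_{ij}|ij\rangle$.

For orthonormal input and output bases $|j\rangle$ and $|j'\rangle$, let $p$ and $q$ be the probabilities of $0\to1'$ and $1\to0'$. Let

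$$c=\langle0'|\mathcal E_t(|0\rangle\langle1|)|1'\rangle,\qquad d=\langle0'|\mathcal E_t(|1\rangle\langle0|)|1'\rangle .$$

Optimizing over the Schmidt coefficients and relative phase of $|\Xi\rangle$ turns Eq. (10) into

$$C=\max_{\rm bases}\big[\,|c|-\sqrt{pq}\,\big]_+ . \tag{11}$$

For $\omega_0=0$, parity makes $\varrho_t$ an X-shaped matrix in the exciton basis, where

$$C=\max\Big\{0,\ |c|-\sqrt{pq},\ |d|-\sqrt{(1-p)(1-q)}\Big\}. \tag{12}$$

TC2 and TL2 need not be completely positive. In Sec. III B we use Eq. (12) to define their concurrence.

### B. Growth of non-Markovianity in a slow bath

Consider $\omega_0=0$, and let $J/\gamma\to\infty$ at arbitrary fixed $\lambda/\gamma>0$ and $T/J>0$. Two parameters remain,

$$g=\frac{4\lambda T}{J\gamma},\qquad b=\frac JT .$$

The coherence envelope for quadratic coupling to Ornstein-Uhlenbeck noise is [11,12]

$$\chi(t)=e^{t/2}\Big[\cosh\mu t+\frac{1-ig}{\mu}\sinh\mu t\Big]^{-1/2},\qquad \mu=\sqrt{1-2ig}, \tag{13}$$

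with the branch fixed by continuity from $\chi(0)=1$. We also define

$$\psi=e^{-t}\chi^3,\qquad h_0=1+bt\coth b,\qquad h=h_0-{\rm Re}(e^{i\varphi}\psi),\qquad Q=\frac{h}{\sqrt{h^2-b^2t^2}} .$$

**Result 1.** *For $0\le\tau_1<\tau_2<\infty$, the exact measure converges to $\int_{\tau_1}^{\tau_2}f\,dt$, where*

$$f(t)=\frac1\pi\int_0^{2\pi}\left[\frac{d|\chi|}{dt}-\frac g2\,{\rm Im}\Big\{e^{i\varphi}\Big(e^{-t}\frac{\chi}{|\chi|}+Q\psi\Big)\Big\}\right]_+d\varphi . \tag{14}$$

*For $\tau_1>0$, the TC2 and TL2 measures both converge to $\int_{\tau_1}^{\tau_2}f_2\,dt$, where*

$$f_2(t)=\frac g\pi e^{-t}+\frac g{2\pi}\Big[\sqrt{(h_0+e^{-t})^2-b^2t^2}-\sqrt{(h_0-e^{-t})^2-b^2t^2}\Big]. \tag{15}$$

The derivation is in Appendix A.

To compare these expressions, note that $\chi$ is the average of $\exp(\frac{ig}2\int_0^tx_u^2du)$ over a Gaussian process with covariance $e^{-|u-u'|}$. Hence

$$|\chi|=\prod_n(1+g^2l_n^2)^{-1/4},$$

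where $l_n$ are the eigenvalues of this kernel on $[0,t]$. By the min-max principle they increase with $t$, so $|\chi|$ decreases. The largest eigenvalue is at least the smallest row integral, $1-e^{-t}$. Therefore $|\psi|<e^{-t}$ for $t>0$, and

$$g\int_0^\infty|\psi|\,dt\le\int_0^\infty(1+y^2)^{-3/4}dy<3 . \tag{16}$$

Now drop the negative drift in Eq. (14), and take the positive parts of the two oscillating terms separately. This gives Eq. (15) with $e^{-t}$ replaced by $|\psi|$ inside the square roots. It follows that

$$f(t)<f_2(t)\qquad\text{for all } t,g,b>0 . \tag{17}$$

Both QMEs thus overestimate the memory. The ratio $f_2/f$ tends to one as $g\to0$.

For large $g$, we use $1\le Q\le\cosh b$. The drift changes the integral of Eq. (14) by at most $2$. By Eq. (16), the $\psi$ term changes it by at most $\cosh b$. Thus

$$\Big|\int_{\tau_1}^{\tau_2}f\,dt-\frac{4\lambda T}{\pi J\gamma}\big(e^{-\tau_1}-e^{-\tau_2}\big)\Big|\le2+\cosh\frac JT . \tag{18}$$

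The limiting measure therefore grows asymptotically linearly in both $T$ and $\lambda$. On the other hand, $f_2=(2g/\pi)e^{-t}[1+O(b^2)]$ for small $b$. As $T/J\to\infty$ at fixed $\lambda/\gamma$, **both QMEs give twice the exact limiting value**.

The factor of two has a simple origin. At weak coupling and small $b$, oscillations of the coherence and of the transition probabilities contribute equally. Fluctuations of the exciton splitting damp the second contribution by $\chi^3$, and neither QME contains this damping.

This conclusion does not depend on applying Eq. (12) to nonpositive matrices. Twice the negativity is defined for any Hermitian Choi matrix, and here equals $\sqrt{|c|^2+(p-q)^2/4}-(p+q)/2$. The same derivation then applies with $Q=1$.

### C. Extinction of non-Markovianity at high temperature

We now allow any bias and keep $J/\gamma$ fixed.

**Result 2.** *Fix $J$, $\omega_0$, $\gamma$, and $\lambda_{\max}$. There is a finite $\Delta_*$ such that, whenever $0<\lambda\le\lambda_{\max}$ and $8\lambda T\ge\Delta_*^2$, the exact concurrence is nonincreasing for all $t\ge0$. Thus*

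$$\mathcal{NM}_{\rm exact}[0,\infty)=0 . \tag{19}$$

*The concurrence vanishes permanently at a time $t_d$ that satisfies, as $\Delta\to\infty$,*

$$t_d=\frac{2\sqrt{\ln(\Delta/\gamma)}}{\Delta}\,[1+o(1)] . \tag{20}$$

*In the same limit, for every fixed $\tau>0$,*

$$\mathcal{NM}_{\rm TC2}[0,\tau]\ge\frac{4\sqrt{8\lambda T}}{\pi\gamma}\big(1-e^{-\gamma\tau/2}\big)[1-o(1)] . \tag{21}$$

*Equation (21) holds for every continuous extension of the concurrence to Hermitian matrices.*

The proof is in Appendix B. The site coherence decays as $e^{-\Delta^2t^2/2}$, while incoherent hopping builds up transition probabilities of order $J^2t/\Delta$. Entanglement ends when the two become equal. Tunneling continues to generate coherence afterwards, but never enough to overcome the accumulated hopping.

TC2 fails because its classical part describes two-valued telegraph noise exactly [21]. It replaces the Gaussian decay by $e^{-\gamma t/2}\cos\Delta t$, and each half-period produces a spurious revival.

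### D. Non-monotonic dependence on $\lambda$ and temperature

For an unbiased dimer in a sufficiently slow bath, Eqs. (18) and (19) show that the measure first rises with temperature and later falls to zero. Its maximum can be made arbitrarily large by increasing $J/\gamma$.

There is also a simple criterion for biased dimers. Let $\Omega^2=\omega_0^2+4J^2$ and

$$I(t)=\int_0^te^{-\gamma u}\,(\omega_0^2+4J^2\cos\Omega u)\,du .$$

As $T\to\infty$ at fixed $\Delta$, both $\kappa$ and $\vartheta$ vanish, and the channel becomes unital. Its concurrence is then $[(\|M\|_1-1)/2]_+$, provided its Bloch matrix $M$ has positive determinant. Expanding Eq. (7) in $\Delta$ gives

$$C(t)=1-\frac{\Delta^2}{\Omega^2}\int_0^tI(u)\,du+O(\Delta^4). \tag{22}$$

Suppose that $I$ is negative somewhere. A revival then occurs for small fixed $\Delta$, and by continuity it persists at large finite $T$. At every sufficiently high temperature, the measure is therefore zero at $\lambda=0$, positive at some intermediate $\lambda$, and zero again for $\Delta_*^2/8T\le\lambda\le\lambda_{\max}$.

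The parameters $(\omega_0,J,\gamma)=(40,100,20)\ {\rm cm}^{-1}$ of Ref. [2] meet this condition at $t=3\pi/2\Omega$.

## IV. CONCLUSIONS

We have derived two exact benchmarks for the entanglement measure of non-Markovianity in the spin-boson dimer. In a slow bath, Eq. (14) gives the growth with temperature and coupling to all orders. It also shows that TL2 and TC2 share the same error in that limit. At high temperature, the exact revivals disappear altogether, while the TC2 measure diverges. The growth observed in Ref. [2] is therefore confined to a finite temperature range.

The slow-bath formula assumes zero bias, so it does not conflict with the slight underestimate by TL2 reported for a biased dimer [2]. We have not estimated $\Delta_*$ numerically and do not claim that it is reached at physiological temperatures. The behavior of TL2 in the limit of Result 2 is not treated here. Finally, Eq. (19) concerns entanglement revivals and does not imply that the dynamics is divisible.

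## APPENDIX A: DERIVATION OF THE SLOW-BATH FORMULAS

Put $\varepsilon=W^{-1/2}$. Then $\Delta=\sqrt g/\varepsilon$, $\kappa=\kappa_0\varepsilon$ with $\kappa_0$ fixed, $4\lambda=gb$, and $\vartheta=O(\varepsilon^2)$. All estimates are uniform on bounded time intervals. With $w=r_y+ir_z$, Eq. (7) reads

$$\begin{aligned}\dot r_0&=-Nr_0-\kappa a^\dagger r_z,\\ \dot r_x&=-Nr_x-\Delta xr_y,\\ \dot w&=(iW-N)w+\Delta xr_x-i\kappa a^\dagger r_0 .\end{aligned} \tag{A1}$$

### 1. Expansion with controlled remainder

Write $A=WA_0$, and let $\Pi_j$ project on the eigenvalue $ij$ of $A_0$, for $j=0,\pm1$. The ansatz $\sum_je^{ijWt}\sum_n\varepsilon^nf_{j,n}(t)$ gives

$$(ij-A_0)f_{j,n}=\sqrt g\,xBf_{j,n-1}-(\partial_t+N)f_{j,n-2}-\kappa_0Ya^\dagger f_{j,n-3}. \tag{A2}$$

This determines $(1-\Pi_j)f_{j,n}$ from lower orders. Since $\Pi_jB\Pi_j=0$, solvability at order $n+2$ is an inhomogeneous evolution equation for $\Pi_jf_{j,n}$, with generator

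$$K_j=-N+\tfrac i2\,jgx^2 .$$

Its initial value is fixed by matching the initial state at order $n$.

After multiplication by $e^{-x^2/4}$, each $K_j$ is a real or complex harmonic oscillator. Its Mehler semigroup acts smoothly on Schwartz functions, as do $x$, $a$, and $a^\dagger$. The recursion can therefore be continued to every order.

Truncation at order $n$ leaves a residual $O(\varepsilon^{n-1})$, and the bound on $U$ gives an error of the same order. The mean of the expansion may be differentiated in time, because $f\mapsto\langle Lf\rangle$ has norm $O(W)$ and $n$ is arbitrary. Equation (A1) is also invariant under $(\varepsilon,w)\to(-\varepsilon,-w)$. For the initial states below, each component therefore contains powers of $\varepsilon$ of only one parity.

In the flat representation, the kernel of $e^{tK_1}$ is

$$e^{t/2}\sqrt{\frac{\mu}{4\pi\sinh\mu t}}\,\exp\left[-\mu\frac{(x^2+y^2)\cosh\mu t-2xy}{4\sinh\mu t}\right].$$

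Gaussian integration gives $\langle e^{tK_1}1\rangle=\chi$ and $\langle x\,e^{tK_1}x\rangle=e^{-t}\chi^3=\psi$.

### 2. Populations

Start from $r_0=1$, $r_x=\sigma=\pm1$, and $w=0$. On the nonoscillating branch, Eq. (A1) yields

$$r_z=\frac{\sigma\Delta}{W}x+O(\varepsilon^3),\qquad Wr_y=\Big(\frac{\sigma\Delta}{W}+\kappa\Big)x+O(\varepsilon^3).$$

On this branch, therefore, $\langle\dot r_x\rangle=-g(\sigma+b)/W+O(\varepsilon^4)$.

The oscillating branches must cancel the initial value of $r_z$. To leading order they have

$$w=-\frac{i\sigma\Delta}{W}e^{iWt}e^{tK_1}x,\qquad r_x=-\frac{\Delta}{W}\,x\,{\rm Im}\,w .$$

Adding the branches and imposing $r_x(0)=\sigma$, we obtain

$$\langle r_x\rangle=\sigma-\frac gW\Big\{\sigma\big[1+t-{\rm Re}(e^{iWt}\psi)\big]+bt\Big\}+O(\varepsilon^4). \tag{A3}$$

Terms with two or more $G_q$ lines are $O(\varepsilon^4)$. Inserting the leading propagators into the one-line term gives

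$$-\sigma\int_0^t(t-u)\,G_q(u)\,{\rm Re}[e^{iWu}\chi(u)]\,du+O(\varepsilon^3t).$$

We may replace $(t-u)\chi(u)$ by $t$ and extend the integral to infinity, at a cost $O(\varepsilon^4)$. For the Matsubara sum, this holds because its first moment is $O(T^{-2})$. For the first term of $G_q$, it follows by integration by parts. Equation (2) gives

$$\int_0^\infty G_q(u)\cos Wu\,du=\frac gW(b\coth b-1)+O(W^{-3}).$$

The exact transition probabilities are thus

$$p,q=\frac g{2W}\Big[h_0-{\rm Re}(e^{iWt}\psi)\pm bt\Big]+O(\varepsilon^3t+\varepsilon^4). \tag{A4}$$

### 3. Coherence and concurrence

Treat $w$ and $\bar w$ as independent, and start from $w=1$ with all other components zero. To leading order, the $j=1$ branch has $w=e^{iWt}e^{tK_1}1$ and $r_x=i\Delta xw/2W$. Cancelling this initial $r_x$ requires a $j=0$ branch with

$$r_x=-\frac{i\Delta}{2W}xe^{-t},\qquad w=\frac g{2W}x^2e^{-t}.$$

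The $j=-1$ branch contributes to $w$ only at order $\varepsilon^4$. Hence, for a smooth function $\chi_2$,

$$c=e^{iWt}(\chi+\varepsilon^2\chi_2)+\frac g{2W}e^{-t}+O(\varepsilon^4),\qquad d=O(\varepsilon^2). \tag{A5}$$

By Eq. (8), the $G_q$ lines add a correction $\delta\mathcal E=O(\varepsilon^2)$. Differentiating their series and using $\langle(L-A)f\rangle=\Delta B\langle xf\rangle$ gives $(\partial_t-A)\delta\mathcal E=O(\Delta\vartheta)=O(\varepsilon)$. The exact channel therefore obeys

$$\begin{aligned}\frac{d|c|}{dt}&=\frac{d|\chi|}{dt}-\frac g2e^{-t}\,{\rm Im}\frac{e^{iWt}\chi}{|\chi|}+O(\varepsilon),\\ \dot p,\ \dot q&=\frac g2\,{\rm Im}(e^{iWt}\psi)+O(\varepsilon).\end{aligned} \tag{A6}$$

Since $\chi$ never vanishes, $C=|c|-\sqrt{pq}$ for large $W$. For $t\ge\tau_1>0$, Eq. (A4) gives $(p+q)/2\sqrt{pq}=Q+o(1)$, with $\varphi=Wt$. Thus $\dot C$ equals the bracket in Eq. (14), up to a uniform $o(1)$ error. Averaging over the fast phase proves that formula.

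To include $\tau_1=0$, we use Glaeser's inequality [22]. If $y\ge0$ on an interval, then on any fixed interior subinterval

$$|y'|^2\lesssim y\,\|y\|_{C^2}. \tag{A7}$$

It follows by applying Taylor's formula to $y\ge0$, with a step proportional to $(y/\|y\|_{C^2})^{1/2}$.

For $t\ge K/W$, with $K$ large and fixed, Eq. (A4) gives $p,q\gtrsim t/W$ and $|p-q|\lesssim t/W$. Thus $\dot C$ is uniformly bounded there. For $t\le3K/W$, the path sum bounds $\mathcal D^np$ and $\mathcal D^nq$ for $n\le2$. Equation (A7), applied in $\ln t$, then bounds $\mathcal D\sqrt p$ and $\mathcal D\sqrt q$. Since $p,q\lesssim t$ by Eq. (A6), we have $|\dot C|\lesssim t^{-1/2}$ uniformly in $W$. This integrable bound allows $\tau_1\to0$.

### 4. The two QMEs

Without $G_q$, TC2 is Eq. (7) truncated to the span of $1$ and $x$, where the operator $x$ squares to one. The calculation above then applies with

$$\chi\to e^{igt/2},\qquad \psi\to e^{-t}e^{igt/2}.$$

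Its $G_q$ lines do not overlap and enclose free propagators. They obey the same bounds and give the same one-line correction. The common phase drops out of the average, leaving Eq. (15).

For TL2, define

$$\Gamma(t)=4\int_0^t{\rm Re}\,G(u)\,e^{iWu}du=ig\big(1-e^{(iW-1)t}\big)+O(\varepsilon^2).$$

The equations of motion are

$$\dot r_x=-({\rm Re}\,\Gamma)\,r_x-4\lambda\int_0^te^{-u}\sin Wu\,du,\qquad \dot w=iWw-\tfrac12(\bar\Gamma w+\Gamma\bar w).$$

Integrating the first, with the $G_q$ integral evaluated above, gives Eq. (A4) with $\psi=e^{-t}$. In the rotating frame, the $\bar w$ term of the second has frequencies $-W$ and $-2W$. One integration by parts gives $d=O(\varepsilon^2)$. Equation (A6) follows with $\chi=1$ and $\psi=e^{-t}$, which again gives Eq. (15).

## APPENDIX B: PROOF OF THE HIGH-TEMPERATURE RESULT

Here $\Delta\to\infty$, so that $\kappa=O(\Delta^{-1})$ and $\vartheta=O(\Delta^{-2})$. Unless stated otherwise, implied constants depend only on $J$, $\omega_0$, and $\lambda_{\max}$. We work in the site basis and put

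$$\delta=\Delta^{-2/3},\qquad \eta(t)=\min(t/\Delta,1),\qquad \Lambda_0(t)=\Delta^2(t-1+e^{-t}).$$

We omit $G_q$ until Eq. (B6).

### 1. Relaxation at all times

Split the components into $\parallel=(r_0,r_z)$ and $\perp=(r_x,r_y)$. Only the tunneling part $V$ of $A$ connects these sectors. Let $Z(t)$ and $S(t)$ be their respective propagators without $V$.

The function $\|e^{-tN}a^\dagger\|=\sup_{n\ge1}\sqrt n\,e^{-nt}$ is integrable. Duhamel's formula therefore gives $Z(t)=e^{-tN}+O(\kappa)$ uniformly in time.

On $r_x+ir_y$, the generator of $S$ is $i\omega_0+i\Delta x-N$. In its Feynman-Kac representation, $\int_0^tx_u\,du$ has variance $2[t-2\tanh(t/2)]$ when conditioned on both endpoints. Hence

$$\|S(t)\|\le e^{-\Delta^2[t-2\tanh(t/2)]},\qquad \int_0^\infty\|S\|\,dt\lesssim\delta . \tag{B1}$$

Let $\Sigma=VSV$, and let $*$ denote time convolution. Then

$$U_{\parallel\parallel}=Z+Z*\Sigma*U_{\parallel\parallel},\qquad U_{\parallel\perp}=U_{\parallel\parallel}*VS,\qquad U_{\perp\perp}=S+SV*U_{\parallel\parallel}*VS,$$

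and similarly for $U_{\perp\parallel}$. As long as $U$ is bounded, in particular for $t\le\Delta^2$,

$$U_{\parallel\parallel}=e^{-tN}+O(\kappa+\delta t),\qquad U_{\parallel\perp},U_{\perp\parallel}=O(\delta),\qquad U_{\perp\perp}=S+O(\delta^2). \tag{B2}$$

Put $m=\langle e_z,Ue_z\rangle$ and $v=\langle e_z,Ue_0\rangle$. Since $Z^\dagger e_z=e_z$, for $t\le2$ we find

$$\begin{aligned}1-m&=W^2\int_0^t(t-u)\cos(\omega_0u)\,e^{-\Lambda_0(u)}du+O(\kappa\delta t+\delta^2t^2)\\&=kt\,[1+o(1)]+O(\Delta^{-2}),\qquad k=\sqrt{\pi/2}\;W^2/\Delta .\end{aligned} \tag{B3}$$

The traceless subspace $\langle r_0\rangle=0$ is invariant. Split it into $e_z$ and its orthogonal complement. For $1\le t\le2$, the diagonal blocks of $U$ have norms $m$ and at most $e^{-1}+O(\delta)$. The off-diagonal blocks are $O(\delta)$.

The norm on this subspace is therefore at most $m+O(\delta^2)\le e^{-kt/2}$, because $\delta^2=o(k)$. By the semigroup property,

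$$\|U(t)|_{\rm traceless}\|\le e^{-kt/2}\qquad(t\ge1). \tag{B4}$$

Next, $U(t)e_0=e_0-\kappa\int_0^tU(u)\,xe_z\,du$. Since $xe_z$ is traceless and $\kappa/k=O(1)$, the propagator is bounded for all times.

For $u\le\Delta^{1/3}$, Eq. (B2) gives $U(u)xe_z=e^{-u}xe_z+O(\Delta^{-1/3})$. Applying Eq. (B4) at later times gives $v=O(\Delta^{-1/3}\eta)$.

The four probabilities $p,q,1-p,1-q$ are $(1\pm m\pm v)/2$. Thus, for a sufficiently large constant $s_*$,

$$p,\ q,\ 1-p,\ 1-q\gtrsim\eta(t)\qquad(t\ge s_*/\Delta). \tag{B5}$$

The implied constant does not depend on $s_*$. Equation (B2) also gives $p,q=o(1)$ for $t\le\Delta^{1/2}$.

### 2. Residual coherences

Call an element of the channel *mixed* if it connects a population and a coherence. For $t\ge\Delta^{1/2}$, Eqs. (B1) and (B2) bound $c$, $d$, and all mixed elements by $O(\delta)$. Earlier times need sharper bounds.

In the path sum, one-flip terms are $O(\int e^{-\Lambda_0})=O(\Delta^{-1})$. A two-flip term of $c$ has two intervals, of lengths $u_1$ and $u_2$, on which $\xi$ has the same sign. Their cross term is positive, so ${\rm Re}\,\Phi\ge\Lambda_0(u_1)+\Lambda_0(u_2)$. These terms are $O(\Delta^{-2})$.

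For higher orders, use

$$S(u)1=e^{i\omega_0u-\Lambda_0(u)}\,e^{i\beta a^\dagger}1,\qquad \beta=\Delta(1-e^{-u}),\qquad \beta^2/2\le\Lambda_0(u).$$

On the eigenspaces of $Y$, the propagator $Z(u')$ changes $i\beta$ to $i\beta e^{-u'}\mp\kappa(1-e^{-u'})$. Its adjoint changes $i\beta$ to $i\beta e^{-u'}$ and adds a phase. Since $\|e^{za^\dagger}1\|=e^{|z|^2/2}$, the norm of $Z*VS$ on constant vectors is bounded by a constant times

$$\ell(t)=\int_0^t\exp\big[-\Lambda_0(u)(1-e^{-2(t-u)})\big]du\lesssim\frac{1+t^{-1/2}}{\Delta}.$$

The same holds for $(SV*Z)^\dagger$. The last inequality follows from $\Lambda_0(u)\gtrsim\Delta^2\min(u^2,u)$ on splitting the integral at $t/2$.

For $t\le\Delta^{1/2}$, mixed terms with at least three flips are then $O(\delta\int_0^t\ell)=O(\Delta^{-1})$. Terms of $c$ with at least four flips come from

$$(SV*Z)*(\Sigma+\Sigma*U_{\parallel\parallel}*\Sigma)*(Z*VS).$$

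They are $O[\Delta^{-2}(1+t)(\delta+\delta^2t)]=O(\Delta^{-2})$.

We now restore $G_q$. The range of $B$ is traceless, so Eq. (8) applies with $\alpha=k/2$. The correction is $O(\eta/\Delta)$ **at all times**, and Eq. (B5) survives.

Remove the free phase of $c$ by a rotation about $z$, and denote its exact zero-flip term by $e^{-\Lambda}$. Then $|\Lambda-\Lambda_0|\le\vartheta t$. For $t\le\Delta^{1/2}$, the exact channel satisfies

$$c=e^{-\Lambda}+O(\Delta^{-2}+\eta/\Delta),\qquad d=o(1),\qquad \text{mixed elements}=O(\Delta^{-1}). \tag{B6}$$

### 3. Intermediate and late times

In $R$, the element $c$ connects the diagonal entries $p$ and $q$, while $d$ connects $1-p$ and $1-q$. The remaining off-diagonal entries are mixed. Write $R=R_0+R_1$, where $R_0$ contains only the two entries $e^{-\Lambda}$.

Rescale $R_1$ to unit diagonal. For $s_*/\Delta\le t\le\Delta^{1/2}$, Eqs. (B5) and (B6) make its off-diagonal entries $O(s_*^{-1/2})+o(1)$. For later times they are $O(\delta\Delta^{1/2})=o(1)$. With $s_*$ large, diagonal dominance gives $R_1>0$.

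Define $t_1$ by $\Lambda_0(t_1)=2\ln\Delta$, so that $t_1\sim2\sqrt{\ln\Delta}/\Delta$. For $t\ge t_1$, the matrix $R_0=O(\Delta^{-2})$ can be absorbed in the errors above. Thus $R>0$, and **$C=0$ for all $t\ge t_1$**.

For $t\le3t_1$, put $s(t)^2=4t^2\,{\rm Re}\,G(t)$ and $\epsilon=t_1$. By Eq. (4),

$$|{\rm Re}\,G(ty)-{\rm Re}\,G(t)|\lesssim\Delta^2t+|\ln y|\qquad(0<y<1).$$

The first two $\mathcal D$ derivatives of this difference are $O(1+\Delta^2t)$. Uniformly over paths, Eq. (6) therefore becomes

$$\Phi=i\omega_0t\!\int\!\xi+\frac{s^2}2\Big(\int\!\xi\Big)^2+\delta\Phi,\qquad |\mathcal D^n\delta\Phi|\lesssim t^2(1+\Delta^2t)\lesssim\epsilon s^2 \tag{B7}$$

for $n\le2$. In particular, $\delta\Phi=o(1)$. We also have $\mathcal D\ln s=1+O(\epsilon)$ and $\mathcal D^2\ln s=O(\epsilon)$, with $s\sim\Delta t$ for $t\ge1/\Delta$.

Since $ye^{-y}$ is bounded for $y\ge0$, Eq. (B7) gives $\mathcal De^{-\Phi}=O(1)$. The mixed entries of $\mathcal DR_1$ are thus $O(t)$, and all its other entries are $O(t^2)$. Moreover, $\mathcal D\Lambda\sim\Delta^2t^2$ for $s_*/\Delta\le t\le t_1$. On this interval,

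$$R+\frac{\mathcal DR}{\mathcal D\Lambda}=R_1+\frac{\mathcal DR_1}{\mathcal D\Lambda}>0 ,$$

because the added errors have the sizes already allowed in Eq. (B6). We now fix $s_*$ large enough for all these inequalities.

The matrix $e^\Lambda R$ therefore increases in the operator order. By Eq. (10), $e^\Lambda C$ is nonincreasing. Since $\Lambda$ increases, **$C$ is nonincreasing on $[s_*/\Delta,t_1]$**.

### 4. Short times

Near $t=0$ the Choi state is almost singular, so ordinary perturbation theory does not control $\dot C$. We use complete positivity instead. Constants in this step may depend on $s_*$.

Fix $0<t_0\le s_*/\Delta$. Put $u=\ln(t/t_0)\in[-1,1]$ and $s_0=s(t_0)$, and let primes denote $\partial_u$.

Dropping $\delta\Phi$ in Eq. (B7) gives the channel $\langle e^{tA+sxB}\rangle$. The difference $e^{-tA}\langle e^{tA+sxB}\rangle-\langle e^{sxB}\rangle$ is analytic in $(t,s^2)$ and vanishes when either variable does. Consequently,

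$$\big\|e^{-tA}\mathcal E_t-\langle e^{sxB}\rangle\big\|_{C^2(du)}\lesssim\epsilon s_0^2 . \tag{B8}$$

The reference channel $\langle e^{sxB}\rangle$ is pure dephasing, with concurrence $C_0=e^{-s^2/2}$.

Choose bases that maximize Eq. (11) for $e^{-t_0A}\mathcal E_{t_0}$, and keep them fixed. Let $F=|c|-\sqrt{pq}$ in these bases, and let $F_0=|c_0|-\sqrt{p_0q_0}$ be its counterpart for the reference channel.

Comparison with the site basis gives $F(0)\ge C_0(0)-O(\epsilon s_0^2)$. Hence $|c|$ and $|c_0|$ are bounded below on a fixed neighborhood of $u=0$. Complete positivity gives $|c|^2\le(1-p)(1-q)$, so $p(0),q(0)\lesssim s_0^2$.

Both $p_0$ and $q_0$ are combinations of $(1\pm C_0)/2$ with nonnegative constant coefficients. Thus $|p_0'|+|p_0''|\lesssim p_0\lesssim s_0^2$, and likewise for $q_0$. There are two cases.

- If $p_0(0)\ge\sqrt\epsilon\,s_0^2$, direct differentiation and Eq. (B8) bound $\sqrt p-\sqrt{p_0}$ and its derivative by $O(\epsilon^{3/4}s_0)$.
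- Otherwise, $p$ and $p_0$ have $C^2$ norms $O(\sqrt\epsilon\,s_0^2)$. Both are nonnegative, so by Eq. (A7) their square roots have size and Lipschitz constant $O(\epsilon^{1/4}s_0)$.

The same applies to $q$. Near $u=0$, the difference $F-F_0$ therefore has size and Lipschitz constant $O(\epsilon^{1/4}s_0^2)$.

By Eq. (11), $C_0-F_0\ge0$. This function has $C^2$ norm $O(s_0^2)$, and its value at zero is $O(\epsilon^{1/4}s_0^2)$. A second use of Eq. (A7) gives

$$F_0'(0)=C_0'(0)+O(\epsilon^{1/8}s_0^2),\qquad\text{while}\qquad -C_0'(0)\gtrsim s_0^2 .$$

For large $\Delta$ and sufficiently small $u<0$, it follows that

$$C(t_0e^u)\ge F(u)>F(0)=C(t_0).$$

The required size of $\Delta$ does not depend on $t_0$. The continuous function $C$ can therefore attain its maximum on a subinterval of $[0,s_*/\Delta]$ only at the left endpoint. Hence **$C$ decreases on $[0,s_*/\Delta]$**, which completes the proof of Eq. (19).

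Finally, take $t=\theta t_1$ with fixed $0<\theta<1$. In the site basis,

$$|c|-\sqrt{pq}\ge e^{-\Lambda}-O(t^2)=\Delta^{-2\theta^2+o(1)}-O(\Delta^{-2}\ln\Delta)>0 .$$

Together with $C(t_1)=0$, this proves Eq. (20).

### 5. The TC2 equation

Use the truncation of Eq. (7) described in Appendix A 4. On a fixed time interval, $\kappa$ and $G_q$ change the map by $o(1)$. The remaining generator is $\Delta xB+(A-N)$, where $xB$ is anti-Hermitian with eigenvalues $0,\pm i$.

Integration by parts replaces $A-N$ by its projection onto these eigenspaces, with error $O(1/\Delta)$. The tunneling term projects to zero. What remains is $\omega_0B-\frac12$ on the transverse sector and $-N$ on the longitudinal one.

Up to a uniform $o(1)$ error, TC2 is therefore a dephasing channel with coherence $e^{-i\omega_0t-t/2}\cos\Delta t$. By continuity,

$$C_{\rm TC2}(t)=e^{-t/2}|\cos\Delta t|+o(1).$$

Summing the rises between the times $(n-\frac12)\pi/\Delta$ and $n\pi/\Delta$ gives Eq. (21).
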